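# Sharp Schatten class criteria for pseudo-differential operators with symbols in α-modulation and Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi, Sugimoto and Tomita proved that symbols in the product α-modulation space $M^{1,1}_{(\alpha n/2,\alpha n/2)}$ give trace class operators. In the Besov case $\alpha=1$, we show that their sum over dyadic frequencies can be replaced by a pointwise supremum. We then determine exactly which product α-modulation spaces and which product Triebel–Lizorkin spaces give operators in the Schatten class $S_r$, for all $0<r\le\infty$ and including every endpoint. We also solve the α-modulation problem for commutators with Lipschitz functions.

## 1. Introduction

### 1.1 Notation

We use the Kohn–Nirenberg quantization
$$\operatorname{Op}(\sigma)f(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\sigma(x,\xi)\hat f(\xi)\,d\xi .$$
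For an operator or a matrix, $\|\cdot\|_r$ is the quasi-norm of the Schatten class $S_r$. The class $S_\infty$ consists of all bounded operators. We write $p'$ for the conjugate exponent, with $p'=\infty$ if $p\le1$. Throughout,
$$\gamma=n\,|1/p-1/2| .$$

Let $(\varphi_j)_{j\ge0}$ be the usual smooth dyadic partition of unity on $\mathbb R^n$, with supports in $\{|\zeta|\le2\}$ for $j=0$ and in $\{2^{j-1}\le|\zeta|\le2^{j+1}\}$ for $j\ge1$. Put $\Delta_{jk}=\varphi_j(D_x)\varphi_k(D_\xi)$. For $s=(s_1,s_2)\in\mathbb R^2$, the product Besov and Triebel–Lizorkin spaces are defined by
$$\|\sigma\|_{B^{p,q}_s}=\big\|(2^{js_1+ks_2}\Delta_{jk}\sigma)\big\|_{\ell^q(L^p)},\qquad 
\|\sigma\|_{F^{p,q}_s}=\big\|(2^{js_1+ks_2}\Delta_{jk}\sigma)\big\|_{L^p(\ell^q)} .$$

For $0\le\alpha\le1$, let $\mathcal Q^\alpha$ be a maximal family of balls $Q\subset\mathbb R^n$, with centres $c_Q$ and radii $\rho_Q=\langle c_Q\rangle^\alpha/100$, such that the concentric balls $\frac14Q$ are disjoint. The balls $\frac34Q$ cover $\mathbb R^n$, and each $4Q$ meets boundedly many others. There is a partition of unity $\psi_Q\in C_c^\infty(Q)$ with $|\partial^\beta\psi_Q|\lesssim\rho_Q^{-|\beta|}$. The *level* of $Q$ is $j(Q)=\lfloor\log_2\langle c_Q\rangle\rfloor$. There are $\asymp2^{j(1-\alpha)n}$ balls of level $j$.

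Given $\boldsymbol\alpha=(\alpha_1,\alpha_2)\in[0,1]^2$, a *box* is a set $P=Q_1\times Q_2$ with $Q_i\in\mathcal Q^{\alpha_i}$. Put $\mathbf j(P)=(j(Q_1),j(Q_2))$, $\sigma_P=\psi_{Q_1}(D_x)\psi_{Q_2}(D_\xi)\sigma$, and
$$\|\sigma\|_{M^{p,q}_{s,\boldsymbol\alpha}}=\big\|\big(2^{s\cdot\mathbf j(P)}\|\sigma_P\|_{L^p}\big)_P\big\|_{\ell^q}.$$
Different α-coverings give equivalent quasi-norms [4]. Thus for $\alpha_1=\alpha_2$ these are the spaces of [10]. The case $\boldsymbol\alpha=(0,0)$ gives modulation spaces, and $M^{p,q}_{s,(1,1)}=B^{p,q}_s$.

### 1.2 Previous results

Kobayashi, Sugimoto and Tomita [10] proved
$$\|\operatorname{Op}(\sigma)\|_1\lesssim\|\sigma\|_{M^{1,1}_{(\alpha n/2,\alpha n/2),(\alpha,\alpha)}},\tag{1.1}$$
$$\|[\operatorname{Op}(\sigma),a]\|_1\lesssim\|\nabla a\|_{L^\infty}\|\sigma\|_{M^{1,1}_{(\alpha n/2,\alpha n+1),(\alpha,\alpha)}}.\tag{1.2}$$
In [11] they proved the analogues for $M^{\infty,1}$ and $S_\infty$. These extend Sugimoto's theorem [13]:
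$$\|\operatorname{Op}(\sigma)\|_\infty\lesssim\|\sigma\|_{B^{\infty,1}_{(n/2,n/2)}}.\tag{1.3}$$
Interpolation with the Hilbert–Schmidt case gives $S_p$ estimates for $1\le p\le\infty$, $s=(\alpha\gamma,\alpha\gamma)$ and $q=\min(p,p')$. For $\alpha>0$ these are the best results I know of in this scale.

More is known for $\alpha=0$. The unweighted space $M^{p,\min(p,p')}$ gives operators in $S_p$ (Gröchenig–Heil [7], Toft [15]). Toft [16] extended this to $p<1$ and proved sharpness among unweighted modulation spaces. Bishop [3] enlarged these classes in a different direction, using mixed modulation spaces. Guo, Chen, Fan and Zhao [8] characterized boundedness for weighted modulation symbols. I claim no novelty for $\boldsymbol\alpha=0$ when $s=0$ or $r=\infty$.

Arsu [1] obtained $L^p$-Sobolev criteria for $S_p$, which for $p\ne2$ require more than $\gamma$ derivatives in each variable. Besov criteria for the Weyl quantization, which is not treated here, are in [14].

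### 1.3 New results

**Theorem A.** *If $0<p<2$, then*
$$\|\operatorname{Op}(\sigma)\|_p\lesssim\Big\|\sup_{j,k\ge0}2^{(j+k)\gamma}|\Delta_{jk}\sigma|\Big\|_{L^p}.\tag{1.4}$$
*More generally, let $0<p<\infty$ and $0<q,r\le\infty$. Then $\operatorname{Op}:F^{p,q}_s\to S_r$ is bounded if and only if $p\le r$ and one of the following holds:*

- $\min(s_1,s_2)>\gamma$;
- $\min(s_1,s_2)=\gamma$ *and* $p<2$;
- $\min(s_1,s_2)=0$, $p=2$ *and* $q\le2$.

For $p=1$, (1.4) reads
$$\|\operatorname{Op}(\sigma)\|_1\lesssim\iint\sup_{j,k}2^{(j+k)n/2}|\Delta_{jk}\sigma(x,\xi)|\,dx\,d\xi .$$
Estimate (1.1) with $\alpha=1$ is the same inequality with $\sum_{j,k}$ in place of $\sup_{j,k}$. The improvement is strict, as shown by $f(x)f(\xi)\sum_j2^{-jn/2}e^{i2^jx_1}$ with $0\ne\hat f\in C_c^\infty$.

Taking $q=2$ settles the Sobolev endpoint. For $1<p<\infty$, the condition $\langle D_x\rangle^\gamma\langle D_\xi\rangle^\gamma\sigma\in L^p$ implies $\operatorname{Op}(\sigma)\in S_p$ if and only if $p\le2$.

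For the α-modulation scale, put
$$t=\min(r,2,p'),\qquad s_*(\alpha)=\alpha\gamma+(1-\alpha)n\Big(\frac1t-\frac1q\Big)_+,$$
$$q_*(\alpha)=\begin{cases}\min(r,2),&p\le2,\\ r,&2<p<\infty,\ \alpha<1,\\ 2,&2<p<\infty,\ \alpha=1,\\ 1,&p=\infty.\end{cases}$$

**Theorem B.** *Let $0<p,q,r\le\infty$, $s\in\mathbb R^2$ and $\boldsymbol\alpha\in[0,1]^2$. Then $\operatorname{Op}:M^{p,q}_{s,\boldsymbol\alpha}\to S_r$ is bounded if and only if*
$$p\le r,\quad\text{and for } i=1,2:\quad s_i>s_*(\alpha_i)\ \text{ or }\ \big(s_i=s_*(\alpha_i)\text{ and }q\le q_*(\alpha_i)\big).\tag{1.5}$$

The case $p=q=r=1$ contains (1.1) and shows that its exponents are optimal. So a gain at that endpoint requires leaving the scale, as Theorem A does.

For $2<p<\infty$, the endpoints go beyond interpolation of the known results. For example, $B^{p,2}_{(\gamma,\gamma)}$ gives operators in $S_p$, whereas interpolation gives only $B^{p,p'}_{(\gamma,\gamma)}$. The index $2$ is optimal, and at $p=\infty$ the optimal index drops to $1$.

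**Theorem C.** *The estimate*
$$\|[\operatorname{Op}(\sigma),a]\|_r\lesssim\|\nabla a\|_{L^\infty}\|\sigma\|_{M^{p,q}_{(s_1,s_2+1),\boldsymbol\alpha}}\tag{1.6}$$
*holds for all $\sigma$ and all Lipschitz $a$ if and only if (1.5) holds. For $0<p=r<2$, it also holds with the norm of $F^{p,\infty}_{(\gamma,\gamma+1)}$ on the right.*

In particular, $\alpha n+1$ can be lowered to the optimal value $\alpha n/2+1$, both in (1.2) and in its $S_\infty$ analogue.

The main new ingredient in Theorem A is Proposition 3, which combines a greedy colouring of matrix entries with a packing estimate for rectangles. The independence of $q$ resembles Jawerth's embedding (see [9]). That embedding increases $p$, however, so it does not give (1.4). The new endpoints in Theorem B come from almost orthogonality between dyadic scales.

## 2. Preliminaries

We use Hölder's inequality and complex interpolation for Schatten classes, and the subadditivity of $\|\cdot\|_r^{\min(r,1)}$. We also use the *Fatou property*: if $\|A_N\|_r\le C$ and $\langle A_Nf,g\rangle\to\langle Af,g\rangle$ for all $f,g\in\mathcal S$, then $\|A\|_r\le C$. It reduces our estimates to finite sums of frequency pieces.

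If $0<p\le2$ and $E_i$ are orthogonal projections with sum $I$, then
$$\|A\|_p^p\le\sum_i\|E_iA\|_p^p,\qquad\|A\|_p^p\le\sum_i\|AE_i\|_p^p.\tag{2.1}$$
To see this, apply the subadditivity of $\|\cdot\|_{p/2}^{p/2}$ to $A^*A=\sum A^*E_iA$, and take adjoints.

The multiplier theorem for band-limited functions [17, §1.5.2] gives the following after rescaling, for all $0<p\le\infty$. If $\operatorname{supp}\hat f\subset2P$ and $|\partial_{\zeta_1}^{\beta_1}\partial_{\zeta_2}^{\beta_2}m|\lesssim\rho_{Q_1}^{-|\beta_1|}\rho_{Q_2}^{-|\beta_2|}$ on $3P$, then $\|m(D)f\|_{L^p}\lesssim\|f\|_{L^p}$. Consequently,
$$\Big\|\sum_P\tau_P\Big\|_{M^{p,q}_{s,\boldsymbol\alpha}}\lesssim\big\|(2^{s\cdot\mathbf j(P)}\|\tau_P\|_{L^p})\big\|_{\ell^q}\qquad\text{if }\operatorname{supp}\hat\tau_P\subset2P.\tag{2.2}$$

For $z=(y,\eta)$, let $U_zf(x)=e^{i\eta\cdot x}f(x-y)$. If $A=\operatorname{Op}(\sigma)$, then $U_zAU_z^*=\operatorname{Op}(\sigma(\cdot-z))$. Define
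$$\Sigma(A)=\operatorname{supp}\hat\sigma,\qquad T_mA=\operatorname{Op}(m(D)\sigma)=\int\check m(z)\,U_zAU_z^*\,dz .$$
Then $\|T_mA\|_p\le\|\check m\|_{L^1}\|A\|_p$ for $1\le p\le\infty$. For bounded operators with compact $\Sigma$,
$$\Sigma(A^*)=-\Sigma(A),\qquad\Sigma(AB)\subset\Sigma(A)+\Sigma(B).\tag{2.3}$$
Indeed, $\Sigma(A)$ is the closure of the union of the Fourier supports of the functions $z\mapsto\langle U_z^*AU_zf,g\rangle$. Inserting an orthonormal basis writes such a function for $AB$ as a boundedly convergent sum of products of such functions for $A$ and $B$.

**Lemma 1.** *Let $m_i\in C_c^\infty(\mathbb R^{2n})$ be a finite family with $\|\check m_i\|_{L^1}\lesssim1$ and $\sum_i|m_i|\lesssim1$. For $1\le p\le\infty$,*
$$\Big\|\sum_iT_{m_i}A_i\Big\|_p\lesssim\big\|(\|A_i\|_p)\big\|_{\ell^{\min(p,p')}}.$$
*If $m_i=1$ near $\Sigma(A_i)$, then $T_{m_i}A_i=A_i$, and the estimate also holds for $p<1$.*

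*Proof.* For $p\le1$ and $p=\infty$, use subadditivity. For $p=2$, use $\|\operatorname{Op}(\sigma)\|_2=(2\pi)^{-n/2}\|\sigma\|_{L^2}$ and Plancherel's theorem. Interpolate. ∎

## 3. Proof of (1.4)

### 3.1 A matrix inequality

Let $\mathcal D_j$, $j\ge0$, be the set of dyadic subcubes of $[0,1)^n$ of side $2^{-j}$. A *rectangle of generation* $(j,k)$ is a set $R=I\times J$ with $I\in\mathcal D_j$ and $J\in\mathcal D_k$. We regard the rectangles of one generation as the positions of a matrix, with rows $I$ and columns $J$. A family of rectangles has *degree at most $D$* if, in each generation, it has at most $D$ members in each row and in each column.

**Lemma 2.** *If $\mathcal F$ has degree at most $D$, where $D\ge1$, then*
$$\sum_{R\in\mathcal F}|R|\lesssim\log^2(2D)\,\Big|\bigcup_{R\in\mathcal F}R\Big| .$$

*Proof.* We use an $L^2$ overlap argument of the kind introduced by Córdoba. We may assume that $\mathcal F$ is finite. Put $S=\sum_{\mathcal F}|R|$. For $(a,b)\in\mathbb Z^2$, let $S_{ab}$ be the sum of $|R\cap R'|$ over the pairs $R,R'\in\mathcal F$ in which the generation of $R'$ is that of $R$ plus $(a,b)$. Rectangles of one generation are disjoint, so $S_{ab}\le S$.

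Suppose $a\ge0$, and fix $R=I\times J$. For $R'=I'\times J'$ we have $|R\cap R'|\le2^{-na}|I|\,|J\cap J'|$, and each $J'$ occurs at most $D$ times. Hence $S_{ab}\le D2^{-na}S$. Since $S_{ab}=S_{-a,-b}$ and the two variables play symmetric roles,
$$S_{ab}\le\min\big(1,D2^{-n\max(|a|,|b|)}\big)S .$$
Thus $\|\sum_{\mathcal F}1_R\|_{L^2}^2=\sum_{a,b}S_{ab}\lesssim\log^2(2D)S$. By Cauchy–Schwarz, $S^2\le|\bigcup R|\cdot\|\sum1_R\|_{L^2}^2$, and the lemma follows. ∎

**Proposition 3.** *Let $0<p<2$. Given numbers $c_R$, let $c^{jk}=(c_{I\times J})_{I\in\mathcal D_j,J\in\mathcal D_k}$. Then*
$$\sum_{j,k}\|c^{jk}\|_p^p\lesssim\int g,\qquad\text{where } g=\sup_R\frac{|c_R|^p}{|R|}1_R .$$

*Proof.* If $\mathcal F$ has degree at most $D$, Lemma 2 gives
$$\sum_{R\in\mathcal F}|c_R|^p=\int_0^\infty\sum_{R\in\mathcal F:\,|c_R|^p>\lambda|R|}|R|\,d\lambda\lesssim\log^2(2D)\int_0^\infty|\{g>\lambda\}|\,d\lambda=\log^2(2D)\int g.\tag{3.1}$$

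In each matrix $c^{jk}$, list the entries in order of nonincreasing modulus. Give each entry in turn a *colour*: the least positive integer not yet used in its row or column. Let $\mathcal F_m$ be the set of positions, in all generations, of colour less than $2^{m+1}$. It has degree at most $2^{m+1}$.

Consider an entry of colour $\kappa\in[2^m,2^{m+1})$. Every smaller colour occurs at an earlier entry in its row or column. Therefore its row or its column contains at least $\kappa/2\ge2^{m-1}$ entries of $\mathcal F_m$, itself included, whose modulus is at least its own. Call it an *$m$-row entry* if its row does, and an *$m$-column entry* otherwise.

Fix a row of one matrix, and let $S$ be the sum of $|c_R|^p$ over the members of $\mathcal F_m$ in that row. Each $m$-row entry there satisfies $|c_R|^p\le2^{1-m}S$. Summing over these entries,
$$\Big(\sum|c_R|^2\Big)^{p/2}\le\Big((2^{1-m}S)^{(2-p)/p}S\Big)^{p/2}=2^{(1-m)(1-p/2)}S .$$
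Let $c^{jk}_m$ be the matrix that keeps only the $m$-row entries of $c^{jk}$. By (2.1) applied to rows, and by (3.1),
$$\sum_{j,k}\|c^{jk}_m\|_p^p\lesssim2^{-m(1-p/2)}(m+1)^2\int g .$$
The same bound holds for the $m$-column entries. The $\min(p,1)$-th power of $(\sum_{j,k}\|\cdot\|_p^p)^{1/p}$ is subadditive. Since $p<2$, we can sum over $m\ge0$. ∎

### 3.2 From matrices to operators

The next lemma combines sampling with the localization to unit cubes used by Birman and Solomyak [2]. Let $x_I$ denote the lower corner of a dyadic cube $I$.

**Lemma 4.** *Let $0<p\le2$ and $j,k\ge0$. Let $\sigma\in L^p$ satisfy*
$$\operatorname{supp}\hat\sigma\subset\{|\zeta_1|\le2^{j+1}\}\times\{|\zeta_2|\le2^{k+1}\}.\tag{3.2}$$
*For $\mu,\nu\in\mathbb Z^n$, let $C^{\mu\nu}$ be the matrix $\big(2^{-(j+k)n/2}\sigma(x_I,x_J)\big)$, indexed by the dyadic cubes $I\subset\mu+[0,1)^n$ of side $2^{-j}$ and $J\subset\nu+[0,1)^n$ of side $2^{-k}$. Then*
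$$\|\operatorname{Op}(\sigma)\|_p^p\lesssim\sum_{\mu,\nu}\|C^{\mu\nu}\|_p^p .$$

*Proof.* Let $\chi_\mu$ be the indicator of $\mu+[0,1)^n$, and let $K_{\mu\nu}$ be the integral operator with kernel $\chi_\mu(x)\sigma(x,\xi)\chi_\nu(\xi)$. Up to a constant and a unitary factor, $\operatorname{Op}(\sigma)$ is the integral operator with kernel $e^{ix\cdot\xi}\sigma(x,\xi)$. We have
$$e^{ix\cdot\xi}=e^{ix\cdot\nu}e^{i\mu\cdot(\xi-\nu)}\sum_\beta\frac{i^{|\beta|}}{\beta!}(x-\mu)^\beta(\xi-\nu)^\beta,$$
and $\sum_\beta(\beta!)^{-\min(p,1)}<\infty$. Together with (2.1), this gives
$$\|\operatorname{Op}(\sigma)\|_p^p\lesssim\sum_{\mu,\nu}\|K_{\mu\nu}\|_p^p .$$

Choose a real $\theta\in\mathcal S$ with $\hat\theta=1$ on $\{|\zeta|\le5/2\}$ and $\operatorname{supp}\hat\theta\subset\{|\zeta|<3\}$. The function $\sigma$ is bounded, and the sampling theorem gives
$$\sigma(x,\xi)=\sum_{I,J}\sigma(x_I,x_J)\,\theta(2^j(x-x_I))\,\theta(2^k(\xi-x_J)).$$
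Hence $K_{\mu'\nu'}=\sum_{\mu,\nu}V^j_{\mu'\mu}C^{\mu\nu}(V^k_{\nu'\nu})^*$, where
$$V^j_{\mu'\mu}u=\chi_{\mu'}\sum_{I\subset\mu+[0,1)^n}u_I\,2^{jn/2}\theta(2^j(\cdot-x_I)).$$
The kernel of $V^j_{\mu'\mu}$ is $O\big(2^{jn/2}\langle\mu-\mu'\rangle^{-N}\langle2^j(x-x_I)\rangle^{-n-1}\big)$ for every $N$. Schur's test gives $\|V^j_{\mu'\mu}\|_{\ell^2\to L^2}\lesssim\langle\mu-\mu'\rangle^{-N}$, uniformly in $j$. Conclude by subadditivity if $p\le1$, and by the triangle and Young inequalities if $p>1$. ∎

**Proposition 5.** *Let $0<p<2$, and suppose that each $\sigma_{jk}\in L^p$ satisfies (3.2). Then*
$$\sum_{j,k}\|\operatorname{Op}(\sigma_{jk})\|_p^p\lesssim\int G^p,\qquad\text{where }G=\sup_{j,k}2^{(j+k)\gamma}|\sigma_{jk}| .$$

*Proof.* For a dyadic rectangle $R=I\times J$ with sides $2^{-j}$ and $2^{-k}$, put $c_R=|R|^{1/2}\sigma_{jk}(x_I,x_J)$. Then
$$|c_R|^p/|R|=\big(2^{(j+k)\gamma}|\sigma_{jk}(x_I,x_J)|\big)^p .$$
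Let $\mathcal M$ be the strong maximal operator on $\mathbb R^n\times\mathbb R^n$. Peetre's maximal inequality [17, §§1.3.1, 1.4.1], rescaled separately in $x$ and $\xi$, gives
$$|\sigma_{jk}(x_I,x_J)|^{p/2}\lesssim\mathcal M(|\sigma_{jk}|^{p/2})(z)\qquad(z\in R).$$
Thus $\sup_R|c_R|^p|R|^{-1}1_R\lesssim(\mathcal M(G^{p/2}))^2$. Apply Lemma 4, then Proposition 3 in each unit cell of $\mathbb R^{2n}$, and finally the $L^2$ boundedness of $\mathcal M$. ∎

To prove (1.4), take $\sigma_{jk}=\Delta_{jk}\sigma$ and apply Lemma 1 with
$$m_{jk}(\zeta)=\eta(2^{-j}\langle\zeta_1\rangle)\,\eta(2^{-k}\langle\zeta_2\rangle),\qquad\eta\in C_c^\infty(0,\infty),\quad\eta=1\text{ on }[1/4,4].\tag{3.3}$$
This gives $\|\operatorname{Op}(\sigma)\|_p^p\lesssim\sum\|\operatorname{Op}(\sigma_{jk})\|_p^p$, and Proposition 5 finishes the proof. ∎

## 4. Sufficiency in Theorem B

**Lemma 6.** *Let $0<p\le\infty$. If $\operatorname{supp}\hat\sigma$ lies in a box $P$, then*
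$$\|\operatorname{Op}(\sigma)\|_p\lesssim2^{\gamma\,\boldsymbol\alpha\cdot\mathbf j(P)}\|\sigma\|_{L^p}.$$

*Proof.* We have $\operatorname{Op}(e^{i(c_1\cdot x+c_2\cdot\xi)}\sigma)=e^{ic_1\cdot x}\operatorname{Op}(\sigma)e^{ic_2\cdot D}$. So it suffices to prove $\|\operatorname{Op}(\sigma)\|_p\lesssim2^{(j+k)\gamma}\|\sigma\|_{L^p}$ under (3.2). For $p<2$ this is the one-term case of Proposition 5. For $p=2$ it is the Hilbert–Schmidt identity, and for $p=\infty$ it follows from (1.3). For $2<p<\infty$, interpolate the map $\sigma\mapsto\operatorname{Op}(\hat\theta(2^{-j}D_x)\hat\theta(2^{-k}D_\xi)\sigma)$. ∎

We need two orthogonality lemmas. The first is a known type of Littlewood–Paley inequality, which we prove by Cotlar's doubling argument.

**Lemma 7.** *Let $2\le p<\infty$, $K\ge1$ and $i\in\{1,2\}$. Suppose that finitely many $A_j\in S_p$, $j\ge0$, have compact $\Sigma(A_j)\subset\{K^{-1}2^j\le\langle\zeta_i\rangle\le K2^j\}$. Then*
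$$\Big\|\sum A_j\Big\|_p\le C_{p,K}\Big(\sum\|A_j\|_p^2\Big)^{1/2}.$$

*Proof.* The case $p=2$ is Plancherel's theorem. Assume the result for $p$ and all $K$. We prove it for $2p$.

By splitting into residue classes, we may assume that distinct indices differ by at least $L$, where $2^L\ge2K^2$. Put $A_{<j}=\sum_{l<j}A_l$. By (2.3), the operators $A_{<j}^*A_j$ satisfy the support hypothesis with $2K$ in place of $K$. Let $M=\max_l\|A_{<l}\|_{2p}$ and $S^2=\sum\|A_j\|_{2p}^2$. The identity
$$A_{<l}^*A_{<l}=\sum_{j<l}\big(A_j^*A_j+A_{<j}^*A_j+A_j^*A_{<j}\big)$$
gives $M^2\le S^2+2C_{p,2K}MS$. Hence $M\lesssim S$.

This proves the lemma for $p=2,4,8,\dots$. For other $p$, interpolate the map $(X_j)\mapsto\sum T_{m_j}X_j$ on $\ell^2(S_p)$. Here $m_j(\zeta)=\eta(2^{-j}\langle\zeta_i\rangle)\hat\theta(\zeta_{3-i}/N)$, where $\eta\in C_c^\infty(0,\infty)$ equals $1$ near $[K^{-1},K]$, and $N$ is so large that $T_{m_j}A_j=A_j$. The bounds do not depend on $N$. ∎

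The second is a version of the Cotlar–Stein lemma. Almost orthogonality in Schatten classes was studied by Carbery [5].

**Lemma 8.** *Let $0<r\le\infty$ and $\delta>0$. Suppose that a finite family $(A_j)_{j\in\mathbb Z^d}$ and numbers $w_j\ge0$ satisfy*
$$\max\big(\|A_j^*A_l\|_{r/2},\|A_jA_l^*\|_{r/2}\big)\le2^{-\delta|j-l|}w_jw_l .$$
*Then $\|\sum A_j\|_r\le C_{r,\delta,d}\|w\|_{\ell^r}$.*

*Proof.* Taking $j=l$ gives $\|A_j\|_r\le w_j$, which settles $r\le1$. The case $r=\infty$ is the Cotlar–Stein lemma. It remains to deduce the result for $r$ from the result for $r/2$ and all $\delta$.

Fix $h\in\mathbb Z^d$, and put $B_j=A_j^*A_{j+h}$ and $v_j=w_jw_{j+h}$. Each of $B_j^*B_l$ and $B_jB_l^*$ is a product of four factors. Grouping the middle two bounds its $S_{r/4}$ quasi-norm by $2^{-\delta|j-l|}v_jv_l$. Grouping the first two and the last two bounds it by $2^{-2\delta|h|}v_jv_l$.

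Taking the geometric mean shows that $(B_j)$ satisfies the hypothesis with $r/2$, $\delta/2$ and weights $2^{-\delta|h|/2}v_j$. Thus
$$\Big\|\sum_jA_j^*A_{j+h}\Big\|_{r/2}\lesssim2^{-\delta|h|/2}\|w\|_{\ell^r}^2 .$$
Sum over $h$ and use $\|A\|_r^2=\|A^*A\|_{r/2}$. ∎

**Proposition 9.** *Assume (1.5), and put $u=s-\gamma\boldsymbol\alpha$. For every finite family $A_P\in S_p$ with $\Sigma(A_P)\subset2P$,*
$$\Big\|\sum_PA_P\Big\|_r\lesssim\big\|(2^{u\cdot\mathbf j(P)}\|A_P\|_p)\big\|_{\ell^q}.\tag{4.1}$$

Together with Lemma 6 and the Fatou property, this proves sufficiency in Theorem B.

*Proof.* Let $m_P$ be rescaled bump functions, supported in $3P$ and equal to $1$ near the closure of $2P$. They satisfy the hypotheses of Lemma 1. Apply that lemma with exponent $t\in[p,2]$ if $p\le2$, and with exponent $p$ if $p>2$. For every set $E$ of boxes, we get
$$\Big\|\sum_{P\in E}A_P\Big\|_r\le\Big\|\sum_{P\in E}A_P\Big\|_{\max(p,t)}\lesssim\big\|(\|A_P\|_p)\big\|_{\ell^t(E)}.\tag{4.2}$$
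Since $u_1,u_2\ge0$, this proves (4.1) when $q\le t$.

Now let $q>t$, and put $d_i=(1-\alpha_i)n$. Let $\mathcal P_{\mathbf j}$ be the set of boxes of level $\mathbf j=(j_1,j_2)$. Its cardinality is comparable to $N_{\mathbf j}=2^{d_1j_1+d_2j_2}$. Define
$$A_{\mathbf j}=\sum_{P\in\mathcal P_{\mathbf j}}A_P,\qquad w_{\mathbf j}=N_{\mathbf j}^{1/t-1/q}\big\|(\|A_P\|_p)\big\|_{\ell^q(\mathcal P_{\mathbf j})},\qquad\epsilon_i=s_i-s_*(\alpha_i)\ge0 .$$
The right side of (4.1) equals $\|(2^{\epsilon\cdot\mathbf j}w_{\mathbf j})\|_{\ell^q}$. By (4.2) and Hölder's inequality, $\|A_{\mathbf j}\|_{\max(p,t)}\lesssim w_{\mathbf j}$. If both $\epsilon_i$ are positive, summing a geometric series finishes the proof.

Suppose that some $\epsilon_i=0$. Then $t<q\le q_*(\alpha_i)$, which forces $2<p<\infty$ and $t=p'$.

*Case $q\le2$.* Apply Lemma 7 in each of the two variables:
$$\Big\|\sum A_{\mathbf j}\Big\|_r\le\Big\|\sum A_{\mathbf j}\Big\|_p\lesssim\|w\|_{\ell^2}\le\|w\|_{\ell^q}.$$

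*Case $q>2$.* Now $q\le r$, and $\alpha_i<1$ for every $i$ with $\epsilon_i=0$. We claim that whenever $\alpha_i<1$, there is $\delta>0$ such that
$$\|A_{\mathbf j}^*A_{\mathbf l}\|_{p/2}+\|A_{\mathbf j}A_{\mathbf l}^*\|_{p/2}\lesssim2^{-\delta|j_i-l_i|}w_{\mathbf j}w_{\mathbf l}.\tag{4.3}$$

Taking adjoints, we may assume $l_i\ge j_i$. For an arbitrary family of operators $X=(X_P)$, write $T_EX=\sum_{P\in E}T_{m_P}X_P$ and $T_{\mathbf j}=T_{\mathcal P_{\mathbf j}}$. For $2\le v\le\infty$, Lemma 1 and Hölder's inequality give
$$\|T_EX\|_v\lesssim(\#E)^{1/2-1/v}\|X\|_{\ell^2(E;S_v)}.\tag{4.4}$$
Therefore
$$\|(T_{\mathbf j}X)^*T_{\mathbf l}Y\|_{v/2}\lesssim(N_{\mathbf j}N_{\mathbf l})^{1/2-1/v}\|X\|_{\ell^2(\mathcal P_{\mathbf j};S_v)}\|Y\|_{\ell^2(\mathcal P_{\mathbf l};S_v)}.\tag{4.5}$$

We improve this at $v=4$. Let $h=\max(2^{j_i},2^{\alpha_il_i})$, and tile $\mathbb R^n$ by cubes of side $h$. Divide $\mathcal P_{\mathbf l}$ into classes $E$ according to the cube that contains $c_{Q_i}$. Since the balls $\frac14Q_i$ are disjoint,
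$$\#E\lesssim(h2^{-l_i})^nN_{\mathbf l}\le\kappa N_{\mathbf l},\qquad\kappa=2^{-d_i(l_i-j_i)}.$$
By (2.3), the $i$-th projection of $\Sigma((T_{\mathbf j}X)^*T_EY)$ lies within distance $O(h)$ of the cube defining $E$. These sets therefore have bounded overlap. Plancherel's theorem and (4.4) give
$$\|(T_{\mathbf j}X)^*T_{\mathbf l}Y\|_2^2\lesssim\|T_{\mathbf j}X\|_4^2\sum_E\|T_EY\|_4^2\lesssim(\kappa N_{\mathbf j}N_{\mathbf l})^{1/2}\|X\|^2_{\ell^2(\mathcal P_{\mathbf j};S_4)}\|Y\|^2_{\ell^2(\mathcal P_{\mathbf l};S_4)}.$$
So (4.5) holds at $v=4$ with the extra factor $\kappa^{1/4}$.

The product in (4.5) is bilinear in $(X_P^*)$ and $(Y_P)$. Interpolating with $v=2$ or $v=\infty$ gives (4.5) at $v=p$ with an extra positive power of $\kappa$. Take $X_P=Y_P=A_P$. Since $q\ge2$,
$$N_{\mathbf j}^{1/2-1/p}\big\|(\|A_P\|_p)\big\|_{\ell^2(\mathcal P_{\mathbf j})}\lesssim w_{\mathbf j}.$$
This proves (4.3) for $A_{\mathbf j}^*A_{\mathbf l}$. The proof for $A_{\mathbf j}A_{\mathbf l}^*$ is the same.

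Finally, note that $\|\cdot\|_{r/2}\le\|\cdot\|_{p/2}$ and $\|w\|_{\ell^r}\le\|w\|_{\ell^q}$. If $\epsilon_1=\epsilon_2=0$, take the geometric mean of the two estimates (4.3) and apply Lemma 8 on $\mathbb Z^2$. If only $\epsilon_i$ vanishes, apply Lemma 8 in $j_i$ with the other index fixed, and sum a geometric series in that other index. ∎

## 5. Necessity

### 5.1 Test symbols

Assume that $\|\operatorname{Op}(\sigma)\|_r\lesssim\|\sigma\|_{M^{p,q}_{s,\boldsymbol\alpha}}$ for all Schwartz $\sigma$. We prove (1.5).

Transposing the kernel $e^{ix\cdot\xi}\sigma(x,\xi)$ shows that $\sigma(x,\xi)$ and $\sigma(\xi,x)$ give operators with the same singular values. So it suffices to treat $i=1$. Write $\alpha=\alpha_1$ and $s_*=s_*(\alpha)$, and let $Q$ range over $\mathcal Q^\alpha$.

For finitely many Schwartz symbols $\sigma_\nu$,
$$\Big\|\sum_\nu\operatorname{Op}(\sigma_\nu(\cdot-z_\nu))\Big\|_r\longrightarrow\big\|(\|\operatorname{Op}(\sigma_\nu)\|_r)\big\|_{\ell^r}\quad\text{as }\min_{\nu\ne\nu'}|z_\nu-z_{\nu'}|\to\infty.\tag{5.1}$$
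This follows by finite-rank approximation, since $U_z\to0$ weakly as $|z|\to\infty$. Applied to $N$ distant translates of one band-limited symbol, it gives $N^{1/r}\lesssim N^{1/p}$. Hence $p\le r$.

Put $K=[-\pi,\pi]^n$, and fix three functions:

- $\phi\in\mathcal S$, with $\phi\ge1$ on $K$ and $\operatorname{supp}\hat\phi\subset\{|\zeta|<1/100\}$;
- $\omega\in\mathcal S$, with $\hat\omega\in C_c^\infty$ and $\sum_{l\in\mathbb Z^n}\hat\omega(\cdot+2\pi l)=1$, so that $\omega(m)=\delta_{m0}$ on $\mathbb Z^n$;
- $\chi\in C_c^\infty$, equal to $1$ on $K+\operatorname{supp}\hat\omega$.

Then
$$\omega(D-l)(\chi e^{im\cdot x})=\delta_{lm}e^{im\cdot x}\quad\text{on }K\qquad(l,m\in\mathbb Z^n).\tag{5.2}$$
As in (2.2), if $\operatorname{supp}\hat\tau_Q\subset2Q\times\operatorname{supp}\hat\omega$, then
$$\Big\|\sum_Q\tau_Q\Big\|_{M^{p,q}_{s,\boldsymbol\alpha}}\lesssim\big\|(2^{s_1j(Q)}\|\tau_Q\|_{L^p})\big\|_{\ell^q}.\tag{5.3}$$

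### 5.2 The case $p\le2$

Let $f_Q(x)=\rho_Q^{n/2}e^{ic_Q\cdot x}\phi(\rho_Qx)$. Then $\|f_Q\|_{L^p}\asymp2^{-\alpha\gamma j(Q)}$ and $\|f_Q\|_{L^2(K)}\gtrsim1$. By (5.2), $\operatorname{Op}(f_Q\otimes\omega)\chi=f_Q$ on $K$.

Let $(b_Q)$ be finitely supported. Averaging over signs shows that some choice of signs gives $\|\operatorname{Op}(\sum\pm b_Qf_Q\otimes\omega)\|_\infty\gtrsim\|b\|_{\ell^2}$. Translating the summands far apart instead gives an $S_r$ quasi-norm $\gtrsim\|b\|_{\ell^r}$, by (5.1). Since $t=\min(r,2)$, (5.3) yields
$$\|b\|_{\ell^t}\lesssim\big\|(2^{(s_1-\alpha\gamma)j(Q)}b_Q)\big\|_{\ell^q}.$$
A single nonzero $b_Q$ gives $s_1\ge\alpha\gamma$, which is the required condition if $q\le t$. If $q>t$, take $b_Q=2^{-j(Q)(1-\alpha)n/t}$ for $j(Q)<L$, and $b_Q=0$ otherwise. Then $L^{1/t}\lesssim\|(2^{j(s_1-s_*)})_{j<L}\|_{\ell^q}$ for all $L$, which forces $s_1>s_*$.

### 5.3 The case $p>2$

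For a finitely supported matrix $a=(a_{kl})_{k,l\in\mathbb Z^n}$, put
$$\sigma_a(x,\xi)=\phi(x)\sum_{m,l}a_{l+m,l}\,e^{im\cdot x}\omega(\xi-l).$$
By (5.2), $\operatorname{Op}(\sigma_a)(\chi\sum u_le^{il\cdot x})=\phi\sum(au)_ke^{ik\cdot x}$ on $K$. Hence
$$\|\operatorname{Op}(\sigma_a)\|_\infty\gtrsim\|a\|_\infty,\tag{5.4}$$
where both sides are operator norms. Inserting the factor $\psi_Q(m)$ decomposes $\sigma_a$ as $\sum\tau_Q$ in the form required by (5.3), with
$$\|\tau_Q\|_{L^p}\lesssim\Big\|\Big(\sup_x\Big|\sum_m\psi_Q(m)a_{l+m,l}e^{im\cdot x}\Big|\Big)_l\Big\|_{\ell^p}.\tag{5.5}$$

Let $\varepsilon_k=\pm1$, $k\in\mathbb N_0^n$, be the tensor power of the Rudin–Shapiro sequence [12]. For every product $H\subset\mathbb N_0^n$ of intervals,
$$\sup_x\Big|\sum_{k\in H}\varepsilon_ke^{ik\cdot x}\Big|\lesssim(\#H)^{1/2}.$$
Indeed, in one dimension each dyadic block of length $2^\nu$ contributes at most $2^{(\nu+1)/2}$, and an interval is a union of at most two dyadic blocks of each length. Since $\|\partial_1\cdots\partial_n\psi_Q\|_{L^1}\lesssim1$, summation by parts gives, uniformly in $H$ and $l$,
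$$\sup_x\Big|\sum_{m:\,l+m\in H}\psi_Q(m)\varepsilon_{l+m}e^{im\cdot x}\Big|\lesssim\rho_Q^{n/2}.\tag{5.6}$$

**The conditions $s_1\ge s_*$ and, at equality, $q\le r$.** Put $h_j=\lceil2^{\alpha j}\rceil$ if $q\le p'$, and $h_j=2^j$ otherwise. Let $W_j=2^je_1+\{0,\dots,h_j-1\}^n$. These sets are disjoint. For $N\ge h_j$, define
$$a^{j,N}_{kl}=h_j^{-n}\,\varepsilon_k\,1_{W_j}(k-l)\,1_{\{0,\dots,N-1\}^n}(l).$$
Removing the signs $\varepsilon_k$ does not change the operator norm. The entries then have sum $N^n$, and they occupy $N^n$ columns and at most $(2N)^n$ rows. So $\|a^{j,N}\|_\infty\ge2^{-n/2}$.

Only $O((h_j2^{-\alpha j})^n)$ balls $Q$ meet $W_j$, and all have level $j+O(1)$. Let $\sigma^j$ be the symbol of $a^{j,h_j}$. By (5.5) and (5.6), the right side of (5.3) for $\sigma^j$ is at most a constant times
$$2^{js_1}h_j^{-n+n/p}\,2^{\alpha jn/2}(h_j2^{-\alpha j})^{n/q}=2^{j(s_1-\alpha\gamma)}(h_j2^{-\alpha j})^{-n(1/p'-1/q)}\asymp2^{j(s_1-s_*)}.\tag{5.7}$$
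Comparing with (5.4) gives $s_1\ge s_*$.

Assume from now on that $s_1=s_*$. Sums of distant translates of the symbols $b_j\sigma^j$ give $\|b\|_{\ell^r}\lesssim\|b\|_{\ell^q}$, by (5.1), (5.3) and (5.7). Thus $q\le r$.

**The condition $q\le1$ for $p=\infty$.** Suppose $q>1$, so that $h_j=2^j$. Take $a=\sum_{j<L}a^{j,N}$ with $N=2^L$. Without the signs, its entries have sum $LN^n$ and occupy $N^n$ columns and at most $(2N)^n$ rows. Hence $\|a\|_\infty\gtrsim L$. For $p=\infty$, the bound (5.7) holds for every $N\ge h_j$, so $\|\sigma_a\|_{M^{\infty,q}_{s,\boldsymbol\alpha}}\lesssim L^{1/q}$. This contradicts (5.4) for large $L$.

**The condition $q\le2$ for $\alpha=1$.** Here $h_j=2^j$ and $s_1=\gamma$. Take the matrix whose only nonzero row is
$$a_{0l}=\sum_jb_j2^{-jn/2}1_{W_j}(l).\tag{5.8}$$
Its operator norm is $\|b\|_{\ell^2}$. By (5.5), $\|\tau_Q\|_{L^p}\lesssim\sum_{j=j(Q)+O(1)}2^{-j\gamma}|b_j|$. There are $O(1)$ balls of each level, so (5.3) and (5.4) give $\|b\|_{\ell^2}\lesssim\|b\|_{\ell^q}$. Hence $q\le2$.

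This completes the proof of Theorem B. ∎

### 5.4 Completion of Theorem A

We have $B^{p,\min(p,q)}_s\subset F^{p,q}_s\subset B^{p,\max(p,q)}_s$. By Theorem B, the conditions $p\le r$ and $\min(s_1,s_2)\ge\gamma$ are necessary, and they suffice when the second inequality is strict. At equality, sufficiency follows from (1.4) if $p<2$, and from $F^{2,2}_{(0,0)}=L^2$ if $p=2$ and $q\le2$.

It remains to exclude the other cases of equality. By symmetry, let $s_1=\gamma$. The function $\Delta_{jk}\sigma_a$ vanishes unless $k=O(1)$, and for every $N$,
$$|\Delta_{jk}\sigma_a(x,\xi)|\lesssim\langle x\rangle^{-N}\sum_l\langle\xi-l\rangle^{-N}\sum_{\langle m\rangle\asymp2^j}|a_{l+m,l}| .$$

If $p=2$, take the single column $a_{2^je_1,0}=b_j$. Then $\|\sigma_a\|_{F^{2,q}_s}\lesssim\|b\|_{\ell^q}$, so (5.4) forces $q\le2$.

If $p>2$, take the row (5.8). Bound the $\ell^q$ quasi-norm by the $\ell^v$ quasi-norm, where $v=\min(q,1)$, and use Young's inequality with exponent $p/v$. This gives
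$$\|\sigma_a\|_{F^{p,q}_s}\lesssim\|(\langle l\rangle^\gamma a_{0l})\|_{\ell^p}\asymp\|b\|_{\ell^p}.$$
Boundedness would imply $\|b\|_{\ell^2}\lesssim\|b\|_{\ell^p}$, which is false. ∎

## 6. Proof of Theorem C

For a bounded operator $A$ and a function $a$ of at most linear growth, $[A,a]$ denotes the form $\langle A(af),g\rangle-\langle Af,\bar ag\rangle$ on Schwartz functions.

**Lemma 10.** *Let $0<p\le\infty$, and let $A\in S_p$ satisfy $\Sigma(A)\subset\{|\zeta_2|\le L\}$. Then for Lipschitz $a$,*
$$\|[A,a]\|_p\lesssim L\|\nabla a\|_{L^\infty}\|A\|_p .$$

*Proof.* The distribution kernel of $A$ is supported in $\{|x-y|\le L\}$. Let $E_\mu$ be multiplication by the indicator of $2L(\mu+[0,1)^n)$. Then
$$A=\sum_{e\in\{-1,0,1\}^n}A^e,\qquad A^e=\sum_\mu E_{\mu+e}AE_\mu .$$
Let $\lambda$ be a primitive cube root of unity, and consider the unitary operators $V_\nu=\sum_\mu\lambda^{\mu\cdot\nu}E_\mu$. Then
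$$A^e=3^{-n}\sum_{\nu\in\{0,1,2\}^n}\lambda^{-e\cdot\nu}V_\nu AV_\nu^*,$$
so $\|A^e\|_p\lesssim\|A\|_p$, even if $p<1$.

The step function $\tilde a=\sum_\mu a(2L\mu)E_\mu$ satisfies $\|a-\tilde a\|_{L^\infty}\lesssim L\|\nabla a\|_{L^\infty}$. Moreover,
$$[A^e,\tilde a]=A^e\sum_\mu\big(a(2L\mu)-a(2L(\mu+e))\big)E_\mu,$$
and the last sum has operator norm $\lesssim L\|\nabla a\|_{L^\infty}$. ∎

**Sufficiency.** Let $\vartheta\in\mathcal S$ satisfy $\int\vartheta=1$ and $\operatorname{supp}\hat\vartheta\subset\{|\zeta|\le1/200\}$. Put $a_0=\vartheta*a$. Then
$$\|a-a_0\|_{L^\infty}+\|\nabla a_0\|_{L^\infty}\lesssim\|\nabla a\|_{L^\infty}.$$
The commutator with the bounded function $a-a_0$ is controlled directly by Theorem B or Theorem A.

For bounded $A$ with compact $\Sigma(A)$, we have
$$\Sigma([A,a_0])\subset\Sigma(A)+\big(\{|\zeta_1|\le1/100\}\times\{0\}\big).\tag{6.1}$$
To see this, apply (2.3) to the bounded band-limited functions $a_0(x)\phi(\epsilon x)/\phi(0)$, and let $\epsilon\to0$.

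Thus the operators $A_P=[\operatorname{Op}(\sigma_P),a_0]$ satisfy $\Sigma(A_P)\subset2P$. By Lemmas 10 and 6,
$$\|A_P\|_p\lesssim\|\nabla a\|_{L^\infty}\,2^{j(Q_2)}\,2^{\gamma\,\boldsymbol\alpha\cdot\mathbf j(P)}\|\sigma_P\|_{L^p}.$$
Proposition 9 and the Fatou property give (1.6).

For $0<p<2$, use (6.1), Lemma 1 with the multipliers (3.3), and Lemma 10. They give
$$\|[\operatorname{Op}(\sigma),a_0]\|_p^p\lesssim\|\nabla a\|_{L^\infty}^p\sum_{j,k}\|\operatorname{Op}(2^k\Delta_{jk}\sigma)\|_p^p .$$
By Proposition 5, the last sum is $\lesssim\|\sigma\|^p_{F^{p,\infty}_{(\gamma,\gamma+1)}}$.

**Necessity.** Assume (1.6), and write $Y=M^{p,q}_{(s_1,s_2+1),\boldsymbol\alpha}$. Since $[\operatorname{Op}(\sigma),x_\nu]=-i\operatorname{Op}(\partial_{\xi_\nu}\sigma)$,
$$\|\operatorname{Op}(\partial_{\xi_\nu}\sigma)\|_r\lesssim\|\sigma\|_Y\qquad(\sigma\in\mathcal S,\ 1\le\nu\le n).$$
Let $c=1/100$. Multiplication by $e^{ic\xi_1}$ is bounded on $Y$ by (2.2), and it preserves $\|\operatorname{Op}(\cdot)\|_r$. The identity
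$$ic\,\sigma=e^{-ic\xi_1}\partial_{\xi_1}(e^{ic\xi_1}\sigma)-\partial_{\xi_1}\sigma$$
therefore gives $\|\operatorname{Op}(\sigma)\|_r\lesssim\|\sigma\|_Y$ as well.

Given $\tau\in\mathcal S$, put $\sigma=\langle D_\xi\rangle^{-2}\tau$, so that $\tau=\sigma-\sum_\nu\partial_{\xi_\nu}(\partial_{\xi_\nu}\sigma)$. By the multiplier theorem of Section 2, the $Y$ quasi-norms of $\sigma$ and $\partial_{\xi_\nu}\sigma$ are $\lesssim\|\tau\|_{M^{p,q}_{s,\boldsymbol\alpha}}$. Hence $\|\operatorname{Op}(\tau)\|_r\lesssim\|\tau\|_{M^{p,q}_{s,\boldsymbol\alpha}}$ for all Schwartz $\tau$, and Section 5 gives (1.5). ∎
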